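\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Convergence actions of graph products over arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which graph products of groups admit a non-elementary convergence action, for arbitrary vertex groups and an arbitrary non-complete defining graph. For countable groups we also determine when the action can be chosen geometrically finite. The criterion is combinatorial for locally finite graphs, and we show that no Borel criterion exists in general. We also extend Oyakawa's theorem on the Bowditch compactification of the extension graph from girth greater than $20$ to every case in which that compactification is defined.
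\end{abstract}

\section{Introduction}

Let $\Gamma$ be a simplicial graph with vertex set $V$, and let $\G=\{G_v\}_{v\in V}$ be a collection of non-trivial groups. The graph product $G=\Gamma\G$ is generated by the groups $G_v$, subject to the relations that the groups of adjacent vertices commute. We ask when $G$ is a non-elementary convergence group in the sense of Gehring and Martin \cite{GM87}. Such groups include the non-elementary hyperbolic and relatively hyperbolic groups, and they are acylindrically hyperbolic \cite{Sun19} and properly proximal \cite{BIP21}.

For finite $\Gamma$, relative hyperbolicity was characterized by Caprace \cite{Cap09} and Behrstock--Hagen--Sisto \cite{BHS17} for Coxeter groups, and by Genevois \cite{Gen17} for graph products. For infinite $\Gamma$, the closest earlier result is due to Oyakawa \cite[Theorem 1.1]{Oya24b}. He assumes that the vertex groups are finite and that $\Gamma$ is fine and hyperbolic, with girth $>20$ and diameter $>2$. He proves that $G$ acts as a non-elementary convergence group on the Bowditch compactification $\Delta\Gamma^e$ of the extension graph, and he decides when this action is geometrically finite. The bi-exactness results of that paper have since been extended \cite{Hos26,KEY26}, but we know of no extension of its convergence theorem.

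We give a necessary and sufficient condition that needs none of these hypotheses. For $A\subset V$, let $G_A=\la G_v\mid v\in A\ra$, and let $\lk(A)$ be the set of vertices adjacent to all of $A$. Following \cite{Gen17}, we call $A$ \emph{narrow} if $G_A$ is finite, that is, if $A$ is a finite clique carrying finite groups. Otherwise $A$ is \emph{vast}. A \emph{large join} is a set $A\cup B$ with $A$ and $B$ vast and $B\subset\lk(A)$.

\begin{defn}\label{def:mirror}
A \emph{mirror structure} is a compact Hausdorff space $K$ with closed subsets $K_v$, $v\in V$. We write $K_A=\bigcap_{v\in A}K_v$. The structure is \emph{proper} if $K_V=\emptyset$, and \emph{admissible} if the following hold.
\begin{itemize}
\item[(M1)] For any two disjoint closed subsets of $K$, only finitely many $K_v$ meet both.
\item[(M2)] $K_A\neq\emptyset$ whenever $A$ is a vertex, an edge or a large join.
\item[(M3)] If $A$ is vast, then $|K_A|\le1$ and $K_A\subset K_v$ for every $v\in\lk(A)$.
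\end{itemize}
\end{defn}

The model is the closure of a fundamental polyhedron of a hyperbolic reflection group. The $K_v$ are its faces, and the points in (M3) are its cusps. The definition refers only to $\Gamma$ and to which vertex groups are finite.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ is not complete and that $G=\Gamma\G$ is not virtually cyclic.
\begin{itemize}
\item[(1)] $G$ admits a non-elementary convergence action if and only if there is a proper admissible mirror structure.
\item[(2)] If $G$ is countable, then $G$ admits a non-elementary geometrically finite convergence action on a compact metrizable space if and only if there is a proper admissible mirror structure with $K$ finite.
\end{itemize}
\end{thm}

For complete $\Gamma$ the question reduces to a single vertex group (Remark \ref{rem:complete}). For locally finite $\Gamma$ the space $K$ can be eliminated. A \emph{peripheral cover} is an indexed collection $(P_j)$ of subsets of $V$ such that
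\begin{itemize}
\item[(P1)] every vertex, edge and large join is contained in some $P_j$;
\item[(P2)] $P_j\cap P_{j'}$ is narrow for $j\ne j'$, and $P_j\cap\lk(v)$ is narrow for $v\notin P_j$;
\item[(P3)] the \emph{incidence graph}, which joins $v$ to $j$ when $v\in P_j$, is fine.
\end{itemize}
It is \emph{proper} if no $P_j$ equals $V$. Conditions (P1) and (P2) come from the finite case \cite{Cap09,Gen17}.

\begin{thm}\label{thm:cover}
Let $\Gamma$ and $G$ be as in Theorem \ref{thm:main}. If there is a proper peripheral cover, then $G$ admits a non-elementary convergence action. The converse holds if $\Gamma$ is locally finite.
\end{thm}

In particular, neither hyperbolicity nor large girth of $\Gamma$ is needed.

\begin{cor}\label{cor:fine}
If $\Gamma$ is fine and has no induced $4$-cycle, the vertex groups are finite, and $G$ is not virtually cyclic, then $G$ admits a non-elementary convergence action.
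\end{cor}
\begin{proof}
Cliques in a fine graph are finite. Hence $\Gamma$ is not complete and has no large join. The edges and isolated vertices form a proper peripheral cover.
\end{proof}

Next we find the exact range of Oyakawa's theorem. The space $\Delta\Gamma^e$ is defined when $\Gamma^e$ is fine and hyperbolic.

\begin{thm}\label{thm:ext}
Suppose that $\Gamma$ is connected and that the vertex groups are finite.
\begin{itemize}
\item[(1)] $\Gamma^e$ is hyperbolic if and only if $\Gamma$ is hyperbolic.
\item[(2)] $\Gamma^e$ is fine if and only if $\Gamma$ is fine and any two non-adjacent vertices have at most one common neighbor.
\item[(3)] Suppose that $\Gamma^e$ is fine and hyperbolic and that no vertex of $\Gamma$ is adjacent to all the others. Then the action of $G$ on $\Delta\Gamma^e$ is a non-elementary, non-uniform convergence action. It is geometrically finite if and only if only finitely many vertices of $\Gamma$ have a link that is not a clique.
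\end{itemize}
\end{thm}

Thus the bound $20$ in \cite[Theorem 1.1]{Oya24b} can be replaced by $4$, and not by $3$. Under the assumption of girth $>20$, hyperbolicity and fineness of $\Gamma^e$ were proved in \cite[Theorem 1.2]{Oya24a}.

Finally, fineness cannot be dropped at any girth, and the existential quantifier in Theorem \ref{thm:main} (1) cannot be replaced by a Borel condition.

\begin{thm}\label{thm:borel}
Let $n\ge5$.
\begin{itemize}
\item[(1)] There is a countable graph of girth $>n$ and diameter $\le n$, hence hyperbolic, over which no graph product of non-trivial groups admits a non-elementary convergence action.
\item[(2)] The set of graphs on $\NN$ of girth $>n$ whose right-angled Coxeter group admits a non-elementary convergence action is not Borel in $2^{\NN\times\NN}$.
\end{itemize}
\end{thm}

Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:construct} we turn a mirror structure into a convergence action by compactifying the basic construction of \cite[Chapter 5]{Dav08}. Section \ref{sec:converse} goes in the other direction and proves Theorem \ref{thm:main}. Theorems \ref{thm:cover} and \ref{thm:ext} are proved in Section \ref{sec:fine}, and Theorem \ref{thm:borel} in Section \ref{sec:borel}.

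\section{Preliminaries}\label{sec:prelim}

\subsection{Graph products of groups}

Put $\st(v)=\{v\}\cup\lk(v)$. A \emph{letter} is a non-trivial element of some $G_v$, and $v$ is its \emph{label}. We use the Cayley graph of $G$ with respect to all letters. The interval $[g,h]$ is the set of elements lying on geodesics from $g$ to $h$.

We use the normal form theorem \cite[Theorem 3.9]{Gre90}. Any word can be made geodesic by \emph{shuffling} consecutive letters with adjacent labels and \emph{merging} consecutive letters with equal labels, and two geodesic words for the same element differ by shuffles. In particular, intervals are finite, and geodesic words for elements of $G_A$ have all their labels in $A$.

A \emph{first letter} of $g$ is a letter that begins some geodesic word for $g$. The labels of the first letters form a clique $\hd(g)$. We have
\begin{equation}\label{eq:head}
f\in[g,h]\iff \hd(f^{-1}g)\cap\hd(f^{-1}h)=\emptyset .
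\end{equation}
If $r$ is a shortest element of the coset $G_Ar$, then $\hd(r)\cap A=\emptyset$, so $p\in[1,pr]$ for all $p\in G_A$. The symmetric statement holds for left cosets.

A \emph{wall} with label $v$ is a pair $(v,cG_{\st(v)})$. The edge from $g$ to $gs$, where $s\in G_v$, is \emph{dual} to $(v,gG_{\st(v)})$. Walls correspond to the hyperplanes of \cite{Gen17}. The next lemma is standard in that setting, and we include a proof.

\begin{lem}\label{lem:walls}
The set $H(g,h)$ of walls dual to the edges of a geodesic from $g$ to $h$ does not depend on the geodesic, and the following hold.
\begin{itemize}
\item[(W1)] $H(g,h)\subset H(g,f)\cup H(f,h)$. Also, $f\in[g,h]$ if and only if $H(g,f)\cap H(f,h)=\emptyset$.
\item[(W2)] If $b\in[g,h]$, then $H(a,b)\subset H(a,g)\cup H(a,h)$ and $[a,g]\cap[a,h]\subset[a,b]$.
\item[(W3)] If $m_1,m_2\in[a,f]$ and $H(a,m_1)\cap H(a,m_2)=\emptyset$, then every label occurring in $H(a,m_1)$ is adjacent to every label occurring in $H(a,m_2)$.
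\item[(W4)] If $m\in[a,n]$ and $n\in cG_B$, then $m\in eG_B$ for some $e\in[a,c]\cap[a,m]$.
\item[(W5)] Given $a,g,h$, there are $m\in[a,g]\cap[a,h]$, a finite clique $C$, and first letters $s_v$ of $m^{-1}g$ and $t_v$ of $m^{-1}h$ with label $v\in C$, such that $m\prod_{v\in C}e_v\in[g,h]$ for every choice of $e_v\in\{s_v,t_v\}$.
\end{itemize}
\end{lem}

\begin{proof}
A shuffle does not change the wall of any letter. Two letters that are merged have the same wall, which is also the wall of their product. Conversely, if two edges of a geodesic were dual to one wall with label $v$, the subword between them would have its labels in $\st(v)$, and a merge would be possible. So a path is geodesic exactly when its walls are distinct. This gives the first assertion and (W1).

(W2) A wall of $H(a,b)$ is missing from $H(g,b)$ or from $H(h,b)$. By (W1) it lies in $H(a,g)$ or in $H(a,h)$. If $m\in[a,g]\cap[a,h]$, then $H(m,b)\subset H(m,g)\cup H(m,h)$ is disjoint from $H(a,m)$, so $m\in[a,b]$.

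(W3) Take geodesics from $a$ to $f$ through $m_1$ and through $m_2$. They cross a wall of $H(a,m_1)$ and a wall of $H(a,m_2)$ in opposite orders, so the two letters have been shuffled past each other.

(W4) Let $a=1$, and let $c_0$ be shortest in $cG_B$. Then $c_0\in[1,c]\cap[1,n]$. A geodesic word for $n$ passing through $m$ is obtained by shuffling a word for $c_0$ followed by a word in $G_B$. Let $e$ be the product of the letters of $c_0$ that occur in the part spelling $m$. Letters whose order has been reversed have adjacent labels. Hence these letters can be shuffled to the front both in $m$ and in $c_0$.

(W5) Take $m\in[a,g]\cap[a,h]$ farthest from $a$, and translate so that $m=1$. Put $C=\hd(g)\cap\hd(h)$. The corresponding first letters satisfy $s_v\ne t_v$. Write $g=(\prod s_v)g'$ and $h=(\prod t_v)h'$ geodesically. The only merge that could occur in $g'^{-1}\prod(s_v^{-1}t_v)\,h'$ is between a letter of $g'^{-1}$ and a letter of $h'$. Their label would lie in $\lk(C)$ and in $\hd(g)\cap\hd(h)=C$, which is impossible. So the word is geodesic for every ordering of $C$.
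\end{proof}

\subsection{Limits along ultrafilters}

We use ultrafilters in place of nets. Let $I$ be any set with an ultrafilter $\omega$. A \emph{family} in a set $S$ is a map $I\to S$. We omit the index, and \emph{assertions about families are meant for $\omega$-almost every index}. A family is \emph{constant} if it is almost everywhere equal to one element, and \emph{wandering} otherwise. A family $x$ in a compact Hausdorff space has a limit $\lim x$.

Families in a fixed finite set are constant. Thus $[a,b]$ contains only constant families when $a$ and $b$ are constant. Also, \emph{a family of finite subsets of $S$ is constant or contains a wandering element}. To see this, well-order $S$ and keep removing the largest element as long as it is constant. This process terminates.

\subsection{Fine hyperbolic graphs}

A graph is \emph{fine} if each edge lies in finitely many circuits of each length. By \cite[Proposition 2.1]{Bow12}, this holds if and only if any two vertices are joined by finitely many arcs of each length. It is also equivalent to the absence of two vertices joined by infinitely many internally disjoint arcs of equal length.

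For a connected fine hyperbolic graph $Y$, the Bowditch compactification is the compact Hausdorff space $\Delta Y=V(Y)\cup\partial Y$ of \cite[Section 8]{Bow12}. Any two of its points are joined by a geodesic. A family $x$ converges to $a$ if and only if some (equivalently, every) family of geodesics from $a$ to $x$ contains no constant edge. For $a\in\partial Y$, this means that the Gromov products of $x$ and $a$ tend to infinity. We use two results of Oyakawa.
\begin{itemize}
\item[(O1)] \cite[Lemma 3.1]{Oya24b} For a vertex $a$ and a finite set $A$ of edges at $a$, there is a finite set $F$ of edges with the following property. If some geodesic from $a$ to $x$ avoids $F$ and some geodesic from $a$ to $y$ uses $A$, then every geodesic from $x$ to $y$ contains $a$.
\item[(O2)] \cite[Proposition 3.5]{Oya24b} A group acting on $Y$ with finite edge stabilizers acts on $\Delta Y$ as a convergence group.
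\end{itemize}

\subsection{Convergence actions}

An action of $G$ on a compact Hausdorff space $M$ with $|M|\ge3$ is a \emph{convergence action} if for every wandering family $g$ in $G$ there are points $g^+,g^-\in M$ such that $\lim gx=g^+$ whenever $\lim x\ne g^-$. This is the usual definition by collapsing nets \cite{Bow99}. We have $(g^{-1})^+=g^-$. For constant $h$, we have $(hg)^+=hg^+$ and $(gh)^+=g^+$.

The action is \emph{elementary} if $G$ is finite or preserves a set of one or two points. An element is \emph{loxodromic} if it has infinite order and exactly two fixed points. The \emph{limit set} consists of the points $g^+$. A point $\xi$ is \emph{conical} if $\lim g\xi\ne g^+$ for some wandering $g$. It is \emph{parabolic} if its stabilizer is infinite and has no loxodromic element. It is \emph{bounded parabolic} if, in addition, the stabilizer acts cocompactly on the rest of the limit set. The action is \emph{geometrically finite} if every limit point is conical or bounded parabolic. It is \emph{uniform} if it is cocompact on distinct triples, and then every non-isolated point is conical \cite[Section 3]{Bow99}.

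We use the following standard facts (see \cite[Section 2]{Tuk94} and \cite[Section 2]{Bow99}).
\begin{itemize}
\item[(C1)] If $g$ is wandering and $g^+\ne g^-$, then $g$ is loxodromic.
\item[(C2)] If $\ell$ is loxodromic, then an element fixing one point of $\fix(\ell)$ fixes both, and $\la\ell\ra$ has finite index in the stabilizer of $\fix(\ell)$.
\end{itemize}

\begin{lem}\label{lem:conv}
Let $L$ be a subgroup of a convergence group.
\begin{itemize}
\item[(1)] If $L$ is infinite and has no loxodromic element, then it has a unique fixed point, which equals $g^\pm$ for all wandering $g\in L$.
\item[(2)] If $L$ commutes with an infinite subgroup $L'$ and $L\cap L'=1$, then $L$ has no loxodromic element.
\item[(3)] If $L$ fixes a point and is generated by non-loxodromic elements, then $L$ has no loxodromic element.
\end{itemize}
\end{lem}

\begin{proof}
(1) For constant $h\in L$, (C1) gives $hg^+=(hg)^+=(hg)^-=g^-=g^+$. A fixed point $q\neq g^-$ would satisfy $q=\lim gq=g^+=g^-$.

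(2) This follows from (C2).

(3) Suppose $\ell\in L$ is loxodromic. By (C2), $L$ is virtually $\la \ell\ra$ and fixes both points of $\fix(\ell)$. So no element of $L$ inverts a non-trivial power of $\ell$, and $L$ maps onto $\ZZ$ with finite kernel. All elements outside the kernel are loxodromic. Hence the generators lie in the kernel, which is absurd.
\end{proof}

\section{Convergence actions from mirror structures}\label{sec:construct}

In this section we prove Propositions \ref{prop:realize} and \ref{prop:finite}, which give the two ``if'' statements of Theorem \ref{thm:main}. Assume that $G$ is infinite, and fix an admissible mirror structure. After adding an isolated point, we may assume that some $k_0\in K$ lies in no $K_v$.

Put $\Lambda_k=\{v\mid k\in K_v\}$ and $\Omega=G\times K$. Let $U$ be the quotient set of $\Omega$ in which $(g,k)$ is identified with $(gp,k)$ for $p\in G_{\Lambda_k}$. We denote its elements by $\la g,k\ra$.

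For a family $u$ of vertices, let $K[u]$ be the set of limits of families $k\in K_u$. If $u$ is constant, then $K[u]=K_u$. If $u$ is wandering, then $K[u]$ is a single point by (M1). Together with (M2) and (M3), this gives
\begin{equation}\label{eq:K}
|K[v]|=1\ \text{ if $v$ labels a wandering letter},\qquad K[u]\cap K[v]\neq\emptyset\ \text{ if }v\in\st(u).
\end{equation}

\begin{defn}
A family of walls is \emph{accessible} if it has the form $(u,cG_{\st(u)})$ with $c$ constant. The label $u$ may wander. For a constant $a\in G$ and a family $g$ in $G$, let $E_a(g)\subset K$ be the intersection of the sets $K[u]$, where $u$ runs over the labels of the accessible walls in $H(a,g)$. For a family $x=(g,l)$ in $\Omega$, put
\[
E_a(x)=\begin{cases}E_a(g)&\text{if $g$ is wandering},\\ E_a(g)\cap\{\lim l\}&\text{if $g$ is constant.}\end{cases}
\]
We say that $x$ \emph{lands at} $\la a,k\ra$ if $k\in E_a(x)$.
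\end{defn}

Part (1) of the next lemma shows that this does not depend on the representative of $\la a,k\ra$.

\begin{lem}\label{lem:land}
Let $x=(g,l)$ be a family in $\Omega$, and let $a,b\in G$ be constant.
\begin{itemize}
\item[(1)] Let $k\in E_a(x)$. If $H(a,b)\subset H(a,g)$, then $b\in aG_{\Lambda_k}$. If $b\in aG_{\Lambda_k}$, then $k\in E_b(x)$.
\item[(2)] $|E_a(x)|\le1$. If $g$ is wandering and $a^{-1}g\in G_{\st(u)}$ for a family $u$, then $E_a(x)\subset K[u]$.
\item[(3)] If $m\in[a,g]$ is wandering, then $E_a(x)=E_a(m)$.
\item[(4)] The family $x$ lands at no more than one point of $U$. It does land if $b^{-1}g$ has a wandering first letter, or if $[a,g]$ has only finitely many constant elements.
\end{itemize}
\end{lem}

\begin{proof}
(1) The walls of $H(a,b)$ are constant, hence accessible. This gives the first claim. The second follows from $H(b,g)\subset H(a,b)\cup H(a,g)$.

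(2) We may assume that $g$ is wandering. Let $P$ be the set of constant elements of $[a,g]$.

Suppose that $P$ is finite, and take $c\in P$ farthest from $a$. Then a first letter of $c^{-1}g$ is wandering. If $v$ is its label, then $E_a(x)\subset K[v]$, and both claims follow from \eqref{eq:K}.

Suppose that $P$ is infinite. Let $B$ be the set of labels occurring in $H(a,c)$ for some $c\in P$. Since $P\subset aG_B$, the set $B$ is vast. Thus $E_a(x)\subset K_B$ has at most one point. Now let $a^{-1}g\in G_{\st(u)}$, so that $v\in\st(u)$ for each $v\in B$. If $u$ is constant, then $u\in B\cup\lk(B)$, and $K_B\subset K_u$ by (M3). If $u$ is wandering, then the point $K[u]$ lies in $K_v$ for each $v\in B$ by \eqref{eq:K}, so $K_B=K[u]$.

(3) The element $g$ is wandering, and clearly $E_a(g)\subset E_a(m)$. Let $k\in E_a(m)$, and let $(u,cG_{\st(u)})\in H(m,g)$ with $c$ constant. We must show that $k\in K[u]$. Choose $n\in[m,g]\cap cG_{\st(u)}$. Then $m\in[a,n]$. By (W4), $m\in eG_{\st(u)}$ for some $e\in[a,c]\cap[a,m]$, and $e$ is constant. By (1) and (2), $k\in E_e(m)\subset K[u]$.

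(4) Let $k\in E_a(x)$ and $k'\in E_b(x)$. Apply (W5) to $a,g,b$, and put $c=m\prod t_v$. Then $c\in[a,b]\cap[b,g]$, so $c$ is constant. Moreover $H(a,c)=H(a,m\prod s_v)\subset H(a,g)$. By (1) we have $\la a,k\ra=\la c,k\ra$, $\la b,k'\ra=\la c,k'\ra$ and $k,k'\in E_c(x)$. Hence $k=k'$ by (2).

If $b^{-1}g$ has a wandering first letter $s$ with label $v$, then $E_b(x)=E_b(bs)=K[v]\ne\emptyset$ by (3). If $P$ is finite, then either such a $b$ exists, or $g$ is constant and $x$ lands at $\la g,\lim l\ra$.
\end{proof}

\begin{defn}
For families $x=(g,l)$ and $y=(h,l')$ in $\Omega$, write $x\sim y$ if $x$ and $y$ land at the same point of $U$, or if $[g,h]$ contains no constant element.
\end{defn}

\begin{lem}\label{lem:equiv}
Let $x,y$ be as above.
\begin{itemize}
\item[(1)] $x\not\sim y$ if and only if there is a constant $b\in[g,h]$ with $E_b(x)\cap E_b(y)=\emptyset$.
\item[(2)] If $x\sim y$ and $x$ lands at a point, then $y$ lands at that point.
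\item[(3)] The relation $\sim$ is an equivalence relation.
\item[(4)] If $E_a(x)=E_a(y)$ for all $a\in G$, and $[1,g]$ and $[1,h]$ have the same constant elements, then $x\sim y$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that $x$ and $y$ land at $\la a,k\ra$ and that $b\in[g,h]$ is constant. By (W2), all labels in $H(a,b)$ lie in $\Lambda_k$. Hence $k\in E_b(x)\cap E_b(y)$. The other implication is immediate from the definition.

For (2) and (3) we first prove the following claim.
\begin{itemize}
\item[$(*)$] Suppose that $[g,h]$ has no constant element, and let $a$ be constant. Then $E_a(x)=E_a(y)$. Moreover, either $x$ lands or $[a,g]\cap[a,h]$ contains a wandering element.
\end{itemize}
Apply (W5) to $a,g,h$. If $m$ is wandering, use Lemma \ref{lem:land} (3). Suppose that $m$ is constant. If for every family $v\in C$ one of $s_v,t_v$ were constant, then $C$ would have no wandering element. It would then be constant, and some $m\prod e_v$ would be a constant element of $[g,h]$. So $s_v$ and $t_v$ both wander for some $v$. Then $x$ lands by Lemma \ref{lem:land} (4). Since $H(a,ms_v)=H(a,mt_v)$, Lemma \ref{lem:land} (3) gives $E_a(x)=E_a(y)$. This proves $(*)$.

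(2) This follows from $(*)$ and the uniqueness in Lemma \ref{lem:land} (4).

(3) Reflexivity and symmetry are clear. Let $x\sim z\sim y$, where $z=(f,l'')$. By (2), we may assume that none of the three families lands. Then $[g,f]$ and $[f,h]$ have no constant element. Suppose that $a\in[g,h]$ is constant. By $(*)$, there are wandering elements
\[
m_1\in[a,g]\cap[a,f],\qquad m_2\in[a,h]\cap[a,f].
\]
The sets $H(a,m_1)$ and $H(a,m_2)$ are disjoint by (W1). By (W3), their sets of labels $A_1,A_2$ satisfy $A_2\subset\lk(A_1)$.

We find a point $k$ lying in $K[u]$ for every family $u\in A_1$. If $A_1$ and $A_2$ are both vast, take the limit of a family in $K_{A_1\cup A_2}$, which exists by (M2). If $A_j$ is narrow, then it is not constant, because $m_j\in aG_{A_j}$ wanders. So $A_j$ contains a wandering vertex $v$. We have $A_1\subset\st(v)$, so by \eqref{eq:K} we can take $k$ to be the point $K[v]$.

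Now $k\in E_a(m_1)=E_a(x)$, so $x$ lands. This contradiction shows that $x\sim y$.

(4) If $x$ lands, then $y$ lands at the same point. Otherwise $[1,g]\cap[1,h]$ has infinitely many constant elements, by Lemma \ref{lem:land} (4). For a constant $b\in[g,h]$, they would all lie in the finite set $[1,b]$, by (W2). So there is no such $b$.
\end{proof}

We can now build the space. The proof of the convergence property is a form of Karlsson's argument for Floyd boundaries \cite{Kar03}; compare the visibility property in \cite{Ger12}.

\begin{prop}\label{prop:realize}
The group $G$ has a convergence action on a compact Hausdorff space $M\supset K$ with the following properties.
\begin{itemize}
\item[(1)] The formula $\la g,k\ra\mapsto gk$ defines an injection of $U$ into $M$.
\item[(2)] $\lim gk=g^+$ for every wandering family $g$ in $G$ and every family $k$ in $K$.
\item[(3)] If the mirror structure is proper, $\Gamma$ is not complete and $G$ is not virtually cyclic, then the action is non-elementary.
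\end{itemize}
\end{prop}

\begin{proof}
\emph{The space.} Let $\beta\Omega$ be the Stone--\v{C}ech compactification of the discrete set $\Omega$. A family $x$ determines an ultrafilter $\bar x\in\beta\Omega$. For $a,c\in G$ and an open set $O\subset K$, let $Z(a,c,O)$ be the set of $(g,l)\in\Omega$ satisfying one of the following:
\begin{itemize}
\item[--] $H(a,g)$ contains a wall $(u,cG_{\st(u)})$ with $K_u\cap O=\emptyset$;
\item[--] $g=c$ and $l\notin O$.
\end{itemize}
By definition, $k\notin E_a(x)$ if and only if $Z(a,c,O)\in\bar x$ for some $c$ and some open $O\ni k$. Hence $E_a(x)$ depends only on $\bar x$, and $\{(\bar x,k)\mid k\in E_a(x)\}$ is closed in $\beta\Omega\times K$.

By Lemma \ref{lem:equiv} (1), whether $x\sim y$ depends only on the ultrafilter that $(x,y)$ determines on $\Omega\times\Omega$. Since $K$ is compact, the ultrafilters for which $x\sim y$ form a closed subset $R$ of $\beta(\Omega\times\Omega)$.

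By Lemma \ref{lem:equiv} (4), $\bar x=\bar y$ implies $x\sim y$. Finitely many families can be pulled back to a common index set by taking a product ultrafilter. So Lemma \ref{lem:equiv} (3) shows that whether $x\sim y$ depends only on $(\bar x,\bar y)$, and that $\sim$ induces an equivalence relation on $\beta\Omega$. This relation is the image of $R$ in $\beta\Omega\times\beta\Omega$, so it is closed. It is also $G$-invariant. Thus $M=\beta\Omega/\!\sim$ is a compact Hausdorff $G$-space. The image of $\Omega$ is dense, and two families in $\Omega$ have the same limit in $M$ exactly when they are equivalent.

A constant family $(g,k)$ lands at $\la g,k\ra$ and nowhere else. Hence $U$ injects into $M$, and $|M|\ge3$. A family $(1,l)$ lands at $\la1,\lim l\ra$, so $k\mapsto\la1,k\ra$ embeds $K$ continuously. This proves (1).

\emph{The convergence property.} Let $g$ be wandering, and put $g^{\pm}=\lim(g^{\pm1},k_0)$. For constant $c$, the interval $[g,gc]=g[1,c]$ has no constant element. Therefore $\lim(gc,k)=g^+$ for every family $k$, which will give (2).

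Let $x=(f,l)$ be a family with $\lim x\ne g^-$. Then $[g^{-1},f]$ contains a constant element $c$, so $gc\in[1,gf]$. If $[gc,gf]$ contained a constant element $e$, then $gc\in[1,e]$ would be constant, which it is not. Hence $\lim gx=\lim(gc,k_0)=g^+$.

Now suppose that a family $\xi$ in $M$ has $\lim\xi\ne g^-$ and $\lim g\xi\ne g^+$. Choose open neighborhoods $O$ of $\lim\xi$ and $O'$ of $\lim g\xi$ with $g^-\notin\overline O$ and $g^+\notin\overline{O'}$. By density, the non-empty open sets $O\cap g^{-1}O'$ contain a family from $\Omega$. This contradicts the previous paragraph.

\emph{Proof of (3).} Suppose that the action is elementary. Since $G$ is not virtually cyclic, it has no loxodromic element, by (C2). By Lemma \ref{lem:conv} (1), $G$ fixes a point $\xi$, and $g^\pm=\xi$ for all wandering $g$. Take letters $s,t$ with distinct non-adjacent labels, and let $g=((st)^n)_{n\in\NN}$. Then $(g,k_0)\sim(g^{-1},k_0)$ and $1\in[g^{-1},g]$. By Lemma \ref{lem:equiv} (1), both families land at some $\la1,k\ra$, so $\xi=k$. By (1), $G=G_{\Lambda_k}$. This means that $k\in K_V$, contrary to properness.
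\end{proof}

\begin{prop}\label{prop:finite}
If $K$ is finite, then the action on $M$ is geometrically finite. If moreover $G$ is countable, then $M$ is metrizable.
\end{prop}

\begin{proof}
Since $K$ is finite, $K[u]=K_u$ for every family $u$. Every point of $M$ is the limit of some family $x=(g,l)$.

Fix $k\in K$, and let
\[
Z=\{(r,l)\in\Omega\mid \hd(r)\cap\Lambda_k=\emptyset,\ (r,l)\ne(1,k)\}.
\]
No family in $Z$ lands at $\la1,k\ra$, so the closure $\overline Z$ of its image in $M$ misses $k$. Suppose that $\lim x\neq k$. Write $g=pr$ with $p\in G_{\Lambda_k}$ and $r$ shortest in $G_{\Lambda_k}g$. If $p$ were wandering, we would have $k\in E_1(p)=E_1(x)$. So $p$ is constant and $p^{-1}x\in Z$. Thus $M\setminus\{k\}=G_{\Lambda_k}\overline Z$. If $\Lambda_k$ is narrow, then $k$ is isolated. Otherwise $p^+=k$ for all wandering $p\in G_{\Lambda_k}$, and $k$ is bounded parabolic.

It remains to show that $\xi=\lim x$ is conical when $x$ does not land. For a constant $a\in[1,g]$ and $k\in K$, decompose $a^{-1}g=pr$ as above. By Lemma \ref{lem:land} (3) and (4), $p$ is constant, $r\ne1$, and the first letters of $r$ are constant. Their labels lie outside $\Lambda_k$.

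Iterating, we obtain an infinite geodesic word $s_1s_2\cdots$ of constant letters, with labels $u_1,u_2,\dots$, such that each $c_n=s_1\cdots s_n$ lies in $[1,g]$ and, for each $k\in K$, infinitely many $u_n$ lie outside $\Lambda_k$. Hence there are arbitrarily large $n$, each with some $n'>n$, such that
\[
S=K_{u_{n+1}}\cap\dots\cap K_{u_{n'}}\ne\emptyset,\qquad K_{u_n}\cap S=\emptyset .
\]
Let $n$ tend to infinity through these values along an ultrafilter. Consider the families $y=c_n^{-1}x$ and $y'=(c_n^{-1},k_0)$, where limits are taken first in the index of $x$ and then in $n$. The set $S$ is constant, $1\in[c_n^{-1},c_n^{-1}g]$, and $E_1(y')\subset K_{u_n}$.

Put $w=s_{n+1}\cdots s_{n'-1}$. If $w$ is constant, then all walls of $H(1,ws_{n'})$ are accessible, so $E_1(y)\subset S$. If $w$ is wandering, then $E_1(y)=E_1(ws_{n'})\supset S$, so $E_1(y)=S$ by Lemma \ref{lem:land} (2). In both cases $y\not\sim y'$. Thus $\lim c_n^{-1}\xi\ne(c_n^{-1})^+$, and $\xi$ is conical.

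Finally, let $G$ be countable. The data in Lemma \ref{lem:equiv} (4) are determined by which of countably many subsets of $\Omega$ belong to $\bar x$. So $M$ is a Hausdorff quotient of a closed subset of $2^{\NN}$, and is therefore metrizable.
\end{proof}

\section{Mirror structures from convergence actions}\label{sec:converse}

Here we complete the proof of Theorem \ref{thm:main}. We say that $C\subset V$ \emph{separates} $\Gamma$ if $V=A\cup B$ and $A\cap B=C$, where $A\setminus C$ and $B\setminus C$ are non-empty and no edge joins them.

\begin{lem}\label{lem:split}
If a narrow set separates $\Gamma$, then there is a proper admissible mirror structure with two points.
\end{lem}

\begin{proof}
Take two points $k,k'$ with $\Lambda_k=A$ and $\Lambda_{k'}=B$. Condition (M1) holds because $C$ is finite. If a join meets both $A\setminus C$ and $B\setminus C$, then one of its sides lies in $C$, so the join is not large. This gives (M2). A vast subset of $A$ meets $A\setminus C$, so it is not contained in $B$, and its link lies in $A$. By symmetry, this gives (M3).
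\end{proof}

\begin{prop}\label{prop:necessary}
Suppose that $\Gamma$ is not complete, that no narrow set separates $\Gamma$, and that $G$ has a non-elementary convergence action on $M$. Then no $G_v$ contains a loxodromic element. Moreover, there is a proper admissible mirror structure $K\supset M$ with $K_v\cap M=\fix(G_v)$ for all $v$.
\end{prop}

\begin{proof}
If $G_v$ contained a loxodromic element, then $\lk(v)$ would be narrow by Lemma \ref{lem:conv} (2). Since $\Gamma$ is not complete, $\lk(v)$ would separate it. This proves the first claim.

Let $K=M\sqcup G$, with a compact topology in which $G$ is discrete and open and each wandering family $g$ converges to $g^+$. This is the attractor sum of \cite{Ger12}. It can be obtained as follows. Fix distinct points $y_1,y_2,y_3\in M$. Extend each $f\in C(M,[0,1])$ to $G$ by letting $f(g)$ be the median of $f(gy_1),f(gy_2),f(gy_3)$. Then embed $K$ in $[0,1]^{C(M,[0,1])}\times(G\cup\{\infty\})$, giving the points of $M$ the last coordinate $\infty$.

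Choose a letter $s_v\in G_v$ for each $v$. Put $K_v=\fix(G_v)\subset M$ if $G_v$ is infinite, and otherwise
\[
K_v=\fix(G_v)\cup\{s_v\}\cup\{s_vs_w\mid w\in\lk(v),\ G_w\text{ finite}\}.
\]
If $w\in\lk(v)$ is wandering, then $G_v$ commutes with $s_w$ and so fixes $s_w^+=(s_vs_w)^+$. Hence $K_v$ is closed.

(M1) Let $v$ be wandering, and put $s=s_v$. By (C1), $s^+=s^-=:a$. It suffices to show that every family $x\in K_v$ converges to $a$. If $x\in M$, this follows from $sx=x$. If $x\in G$, then $x$ is wandering, has finite order and commutes with $s$. By (C1), $x^+=x^-=:b$. If $b\neq a$, then any point $y\in M\setminus\{a,b\}$ would satisfy $a=\lim sxy=\lim xsy=b$.

(M2) If $G_v$ is infinite, it has a unique fixed point by Lemma \ref{lem:conv} (1), and the groups of its neighbors fix that point. The other vertices and edges are handled by the points $s_v$ and $s_vs_w$. If $A\cup B$ is a large join, then $G_A$ has a unique fixed point by Lemma \ref{lem:conv} (1) and (2), and $G_B$ fixes it.

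(M3) If $A$ is vast, then $K_A$ contains no point of $G$, so $K_A=\fix(G_A)$. By Lemma \ref{lem:conv} (1) and (3), this set has at most one point. It is preserved by $G_v$ for every $v\in\lk(A)$.

Finally, $K_V=\fix(G)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ``if'' statements are Propositions \ref{prop:realize} and \ref{prop:finite}. For the converses, Lemma \ref{lem:split} allows us to assume that no narrow set separates $\Gamma$. Then (1) follows from Proposition \ref{prop:necessary}.

For (2), we may assume that $M$ is the limit set. The action is then cocompact on distinct pairs \cite[Theorem 1C]{Tuk98}. By \cite[Theorem A]{GP15}, $G$ is the fundamental group of a finite star-shaped graph of groups. Its central vertex group $G_0$ is finitely generated, and the other vertex groups are the stabilizers of representatives of the orbits of parabolic points. Choose a finite set $F\subset V$ with $G_0\subset G_F$, and let $K$ be given by Proposition \ref{prop:necessary}.

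Each $G_v$ is finite or fixes a parabolic point, so it fixes a vertex of the Bass--Serre tree. For $v\notin F$, the retraction $G\to G_v$ kills all conjugates of $G_0$. So $G_v$ fixes no edge, and the unique vertex that it fixes is not central. The groups of the neighbors of $v$ also fix this vertex.

Let $D$ be a component of $\Gamma\setminus F$, and let $\partial D\subset F$ be the set of its neighbors in $F$. By the previous paragraph, $G_{D\cup\partial D}$ fixes a point $p_D\in M$. As $G$ fixes no point, $D\cup\partial D\ne V$. So $\partial D$ separates $\Gamma$, and it is therefore vast. Thus $K_{\partial D}=\{p_D\}$, and there are only finitely many points $p_D$.

Let $K'$ consist of these points and of one point from each non-empty $K_A$ with $A\subset F$. The mirrors $K_v\cap K'$ inherit (M1), (M3) and properness. Condition (M2) holds for subsets of $F$, and for vertices and edges that meet some $D$. If $A\cup B$ is a large join and $A$ meets $D$, then $B\subset D\cup\partial D$. Hence $K_{A\cup B}=K_B=\{p_D\}$.
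\end{proof}

\begin{rem}\label{rem:complete}
If $\Gamma$ is complete, then $G=\bigoplus_v G_v$. By Lemma \ref{lem:conv}, a product of two infinite groups has only elementary convergence actions. So $G$ is a non-elementary convergence group exactly when it is the product of a finite group and one vertex group that is itself a non-elementary convergence group.
\end{rem}

\section{Fine graphs and the extension graph}\label{sec:fine}

This section proves Theorems \ref{thm:cover} and \ref{thm:ext}. We begin with a topological description of fineness, obtained from weights of Floyd type (compare \cite{Ger12}).

\begin{lem}\label{lem:fine}
A graph $Y$ is fine if and only if $V(Y)$ can be mapped injectively into a compact Hausdorff space $\widehat Y$ so that the two ends of every wandering edge have the same limit. In that case the stars of vertices are closed and satisfy {\rm(M1)}.
\end{lem}

\begin{proof}
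Suppose that $Y$ is fine, and let $a\ne b$ be vertices. Give an edge the length $1/L$, where $L$ is the least number of edges in an arc from $a$ to $b$ containing it. If there is no such arc, give it length $0$. Every arc from $a$ to $b$ has total length at least $1$. By fineness, for each $\varepsilon>0$ only finitely many edges have length greater than $\varepsilon$. Let $f_{ab}$ be the distance from $a$, truncated at $1$. These functions map $V(Y)$ injectively into a cube, with the required property.

Conversely, suppose that $a$ and $b$ are joined by infinitely many internally disjoint arcs of equal length. Along a free ultrafilter all their edges wander, so $a=b$ in $\widehat Y$.

For the last claim, wandering neighbors of a constant vertex $v$ converge to $v$. If $v$ is wandering, then all families in its star have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
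Let $(P_j)$ be a proper peripheral cover with incidence graph $Y$. Put $K=\widehat Y$, and let $K_v$ be the closure of $\{j\mid v\in P_j\}$. The closure can only add the point $v$. Hence $K_A=\{j\mid A\subset P_j\}$ when $|A|\ge2$. If $G_v$ is infinite, then $v$ lies in exactly one $P_j$, so $K_v$ is a point. Now (M1) follows from Lemma \ref{lem:fine}, (M2) from (P1), and (M3) from (P2). The structure is proper, and Theorem \ref{thm:main} applies.

Conversely, let $\Gamma$ be locally finite and let $K$ be proper and admissible. For each vertex or edge $e$, choose $k_e\in K_e$. For $k\in K$, put
\[
P_k=\bigcup\{e\mid k_e=k\}\ \cup\ \{v\mid \lk(v)\cap\Lambda_k\text{ is vast}\}.
\]
By (M3), $P_k\subset\Lambda_k$. Conditions (P1), (P2) and properness now follow from (M2), (M3) and $K_V=\emptyset$.

Each $v$ lies in only finitely many $P_k$, because $\lk(v)$ has finitely many subsets and each vast one lies in at most one $\Lambda_k$. So if (P3) fails, two distinct points $k,k'\in K$ are joined in the incidence graph by a family of arcs $k,v_1,k_1,\dots,v_n,k'$ in which all $v_j$ wander. Consecutive sets $K_{v_j}$ intersect. Hence the points $K[v_1],\dots,K[v_n]$ coincide and $k=k'$, a contradiction.
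\end{proof}

For Theorem \ref{thm:ext} we need the following visibility property of the Bowditch compactification.

\begin{lem}\label{lem:vis}
Let $Y$ be a fine hyperbolic graph, and let $\gamma$ be a family of geodesics from $x$ to $y$, where $x,y\in\Delta Y$. Then $\lim x\ne\lim y$ if and only if $\gamma$ contains a constant edge.
\end{lem}

\begin{proof}
By fineness, the part of $\gamma$ between two constant vertices is constant. So if $\gamma$ has a constant vertex, its constant vertices span a fixed geodesic. The two ends of this geodesic are $\lim x$ and $\lim y$, by the description of convergence in $\Delta Y$. They are distinct if $\gamma$ has a constant edge.

Conversely, let $a=\lim x$ and $b=\lim y$ be distinct. Suppose first that $a$ is a vertex. A geodesic from $a$ to $y$ contains a constant edge, so its first edge is constant. By (O1), $a\in\gamma$. The part of $\gamma$ from $a$ to $y$ then contains a constant edge. The case where $b$ is a vertex is symmetric.

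Suppose that $a,b\in\partial Y$, and fix a geodesic $\sigma$ between them. By hyperbolicity, there is $D$ such that each vertex of $\sigma$ is within distance $D$ of $\gamma$. Let $e$ be an edge of $\sigma$. We may assume that $e\notin\gamma$. Take $p,q\in\sigma$ on opposite sides of $e$, at distance $2D+1$ from it, and join them to $\gamma$ by paths $\alpha,\alpha'$ of length at most $D$. Together with $\sigma_{[p,q]}$ and a subpath of $\gamma$, these form a loop of bounded length that uses $e$ exactly once. This loop contains a circuit through $e$. The circuit uses an edge of $\gamma$, because $e$ disconnects $\alpha\cup\sigma_{[p,q]}\cup\alpha'$. By fineness, that edge is constant.
\end{proof}

The vertices of the \emph{extension graph} $Y=\Gamma^e$ are the conjugates of the vertex groups, and two distinct vertices are adjacent when they commute. The normalizer of $G_v$ is $G_{\st(v)}$ \cite[Proposition 3.13]{AM15}. So we may identify $cG_vc^{-1}$ with the wall $(v,cG_{\st(v)})$, which we write as $cv$. Applying the retraction $G\to G_{\st(v)}$ to a conjugate that commutes with $G_v$ shows that the edges of $Y$ are the translates of the edges of $\Gamma$. The label map is therefore a $G$-invariant retraction $Y\to\Gamma$. In particular, $\Gamma$ is isometrically embedded in $Y$, and distinct edges of $\Gamma$ lie in distinct orbits.

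\begin{proof}[Proof of Theorem \ref{thm:ext}]
(1) If $Y$ is hyperbolic, then so is $\Gamma$. For the converse, let the geodesic triangles of $\Gamma$ be $\delta$-slim. We use the following criterion \cite[Proposition 3.1]{Bow14}. A connected graph is hyperbolic if there are connected subgraphs $L(x,y)\ni x,y$ and a constant $D$ such that $L(x,y)$ lies in the $D$-neighborhood of $L(x,z)\cup L(z,y)$ for all vertices $x,y,z$, and has diameter at most $D$ when $d(x,y)\le1$.

Write each vertex as $x=g_xv_x$ with $g_x\in G$ and $v_x\in V$. For $c\in G$, put $\pi_c(x)=\hd(c^{-1}g_x)$ if $c\ne g_x$, and $\pi_c(x)=\{v_x\}$ if $c=g_x$. Let $L(x,y)$ be the union of the paths $c\gamma$, where $c\in[g_x,g_y]$ and $\gamma$ is a geodesic of $\Gamma$ from a vertex of $\pi_c(x)$ to a vertex of $\pi_c(y)$. The ends of these paths are exactly the vertices in $H(g_x,g_y)\cup\{x,y\}$. The paths belonging to one $c$ have connected union. For consecutive elements $c$ on a geodesic from $g_x$ to $g_y$, these unions share a wall. So $L(x,y)$ is connected.

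Let $q$ lie on such a geodesic $\gamma$, from $u\in\pi_c(x)$ to $u'\in\pi_c(y)$, and pick $u''\in\pi_c(z)$. By symmetry, we may assume that $q$ is within $\delta$ of a geodesic $\gamma'$ from $u$ to $u''$. If $c\in[g_x,g_z]$, then $c\gamma'\subset L(x,z)$. Otherwise the cliques $\pi_c(x)$ and $\pi_c(z)$ intersect by \eqref{eq:head}, so $\gamma'$ has length at most $2$. Then $cq$ is within $\delta+2$ of
\[
cu\in H(g_x,g_y)\subset H(g_x,g_z)\cup H(g_z,g_y)\subset L(x,z)\cup L(z,y).
\]
If $d(x,y)\le1$, then $x=ev_x$ and $y=ev_y$ for some $e\in G$. The walls in $H(g_x,e)$ are within distance $1$ of $x$, and those in $H(e,g_y)$ are within distance $1$ of $y$. So the ends of all the paths $c\gamma$ are within distance $3$ of each other, and $L(x,y)$ has diameter at most $9$.

(2) If $Y$ is fine, then so is $\Gamma$. If non-adjacent vertices $u,w$ have two common neighbors, then the translates of $u$ under $G_u*G_w$ give infinitely many common neighbors of those two in $Y$. So $Y$ is not fine.

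Conversely, suppose that $\Gamma$ satisfies the stated conditions. We may assume that $G$ is infinite. Put $K=\widehat\Gamma$ and $K_v=\st(v)$. Cliques are finite, so every vast set contains two non-adjacent vertices, and these have at most one common neighbor. This gives (M3) and shows that there is no large join. With Lemma \ref{lem:fine}, the structure is admissible.

Since $\Lambda_v=\st(v)$, Proposition \ref{prop:realize} (1) gives an injection $V(Y)\to M$. A wandering edge of $Y$ has the form $ge$, where $e$ is an edge of $\Gamma$ and $g$ or $e$ wanders. Its ends have the same limit, by Proposition \ref{prop:realize} (2) if $g$ wanders and by the choice of $K$ otherwise. By Lemma \ref{lem:fine}, $Y$ is fine.

(3) For an edge $\{v,w\}$ of $\Gamma$, the set $\st(v)\cap\st(w)$ is a finite clique by (2). So edge stabilizers are finite, and the action is a convergence action by (O2). A wandering family $g$ sends each edge to a wandering edge. By Lemma \ref{lem:vis}, $\lim go=g^+$ for every vertex $o$.

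Let $V_0$ be the set of vertices of $\Gamma$ whose link is not a clique. If $v\in V\setminus V_0$, then its neighbors in $Y$ form the finite clique $\lk(v)$. So $v$ is isolated in $\Delta Y$ and is not an interior vertex of any geodesic. If $v\in V_0$, then $G_{\st(v)}$ is infinite and $p^+=v$ for all wandering $p\in G_{\st(v)}$. So $v$ is a non-isolated parabolic point.

We have $|V_0|\ge2$, since otherwise some vertex of $\Gamma$ would be adjacent to all the others. For $v\in V_0$, a finite-index subgroup of $G_{\st(v)}$ fixes no point other than $v$. Hence the action is non-elementary.

No point $k\in\Delta\Gamma\subset\Delta Y$ is conical. Indeed, let $\gamma$ be a geodesic of $\Gamma$ from a vertex $o$ to $k$. Its edges lie in distinct orbits and have finite stabilizers. So $g\gamma$ has no constant edge when $g$ wanders, and $\lim gk=\lim go=g^+$. Taking $k\in V_0$ shows that the action is not uniform.

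Suppose that $V_0$ is infinite. Take a wandering family $w\in V_0$, and let $k=\lim w$, which is a limit point. Considering geodesics of $\Gamma$ from a fixed vertex to $w$, as in the first paragraph of the proof of Lemma \ref{lem:vis}, we see that $k\in\Delta\Gamma$. A family $\gamma$ of geodesics of $\Gamma$ from $k$ to $w$ has no constant edge. By the label map, neither has $p\gamma$, for any family $p$ in the stabilizer of $k$. So $\lim pw=k$ for all such $p$, and $k$ is not bounded parabolic. As $k$ is not conical, the action is not geometrically finite.

Suppose that $V_0$ is finite. Then the edges with both ends in $GV_0$ form finitely many orbits. A geodesic ray from a vertex $o$ to $\xi\in\partial Y$ therefore has infinitely many edges in one orbit. Translating these edges to a fixed one gives a wandering family $g$ with $\lim g\xi\ne\lim go=g^+$, by Lemma \ref{lem:vis}. So $\xi$ is conical.

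Finally, let $v\in V_0$. A geodesic from $v$ to another limit point begins with a $G_{\st(v)}$-translate of one of the finitely many edges $\{v,w\}$ with $w\in V_0$. The endpoints of geodesics beginning with these finitely many edges do not accumulate at $v$. So $v$ is bounded parabolic, and the action is geometrically finite.
\end{proof}

\section{Graph products without convergence actions}\label{sec:borel}

We finish by applying Theorems \ref{thm:main} and \ref{thm:cover} to graphs that are not fine.

\begin{proof}[Proof of Theorem \ref{thm:borel}]
(1) Start with a countably infinite graph with no edges. At each stage, join every two existing vertices by countably infinitely many new, internally disjoint paths of length $n$. Let $B$ be the union of all stages. Its diameter is at most $n$. A circuit properly contains a path from the latest stage that it meets, so the girth exceeds $n$.

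Consider any admissible mirror structure on a graph containing $B$ as an induced subgraph. Any two vertices $u,v$ of $B$ are joined by a family of paths of length $n$ whose interior vertices wander. By \eqref{eq:K}, $K_u\cap K_v\ne\emptyset$. So for a wandering vertex $v$ of $B$, the point $K[v]$ lies in every $K_u$ with $u\in B$. Thus $K_B\ne\emptyset$, and (1) follows from Theorem \ref{thm:main}.

(2) The set of trees $T\subset\NN^{<\NN}$ having an infinite branch is not Borel \cite[Theorem 27.1]{Kec95}. Given a non-empty tree $T$, we build a graph $\Theta$ in which each edge has a \emph{type} in $T$.

Start with one edge $e_0$, whose type is the root. Whenever an edge $e$ of type $t$ has been created, at the next stage join its ends by new paths $Q(e,j)$ for $j\ge1$. The path $Q(e,j)$ consists of $n$ edges whose type is the root, followed by $j$ edges of type $t^\frown i$ for each child $t^\frown i\in T$ with $i\le j$. The union $\Theta$ is connected and has girth $>n$.

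Replace each vertex $x$ of $\Theta$ by a copy $B_x$ of $B$. Replace each edge $xy$ by an edge from $B_x$ to $B_y$, choosing these new edges pairwise disjoint. The resulting graph $\Gamma_T$ has girth $>n$. After an enumeration of its vertices, it depends on $T$ in a Borel way. It suffices to show that its right-angled Coxeter group has a non-elementary convergence action exactly when $T$ has an infinite branch.

\emph{Suppose that $T$ has no infinite branch.} In any admissible mirror structure, $K_{B_x}$ is a single point $k_x$, by (1) and (M3). We show that $k_x=k_y$ for every edge $e=xy$, by well-founded induction on its type. By the induction hypothesis, the point $k_z$ can change along $Q(e,j)$ only across the first $n$ edges. Each of these edges $zz'$ corresponds to an edge $uu'$ of $\Gamma_T$ with
\[
k_z\in K_u,\qquad K_u\cap K_{u'}\ne\emptyset,\qquad k_{z'}\in K_{u'}.
\]
The vertices $u,u'$ wander as $j\to\infty$, so $k_x=k_y$ by \eqref{eq:K}. Hence $K_V\ne\emptyset$, and Theorem \ref{thm:main} rules out a non-elementary convergence action.

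\emph{Suppose that $T$ has an infinite branch.} Contract every edge of $\Theta$ whose type lies on no infinite branch, and call the result $\Theta'$. Each $Q(e,j)$ keeps at least $n$ edges, so contracting it identifies no two vertices of earlier stages. Thus $\Theta'$ is a simplicial graph built from $e_0$ by successively attaching the images of the paths $Q(e,j)$.

If $e$ was contracted, the image of $Q(e,j)$ is a circuit. Otherwise it forms a circuit together with $e$. In the second case the type of $e$ has a child on an infinite branch, so the length of this circuit tends to infinity with $j$. Call the circuits of both kinds \emph{elementary}. Each edge lies in finitely many elementary circuits of each length.

A non-elementary circuit contains the whole image of some $Q(e,j)$ from the latest stage that it meets, and replacing this image by $e$ gives a shorter circuit. By induction, a circuit of length $L$ is covered by at most $L$ elementary circuits of length at most $L$, linked to one another through shared edges. Hence $\Theta'$ is fine.

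Now cover $\Gamma_T$ as follows. For each vertex of $\Theta'$, take the union of the corresponding sets $B_x$. For each edge of $\Theta'$, take the corresponding edge of $\Gamma_T$. There are no large joins, and a vertex has at most one neighbor outside its own copy of $B$. So (P1) and (P2) hold. The incidence graph is a subdivision of $\Theta'$, with each edge divided into four and with pendant edges added, so it is fine. The cover is proper because $e_0$ is not contracted. Theorem \ref{thm:cover} now gives a non-elementary convergence action.
\end{proof}

\begin{thebibliography}{Oya24b}

\bibitem[AM15]{AM15} Y. Antol\'in and A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015).

\bibitem[BHS17]{BHS17} J. Behrstock, M. Hagen and A. Sisto, \emph{Thickness, relative hyperbolicity, and randomness in Coxeter groups}, with an appendix joint with P.-E. Caprace, Algebr. Geom. Topol. \textbf{17} (2017).

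\bibitem[BIP21]{BIP21} R. Boutonnet, A. Ioana and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 445--482.

\bibitem[Bow99]{Bow99} B. H. Bowditch, \emph{Convergence groups and configuration spaces}, Geometric group theory down under, de Gruyter, 1999, 23--54.

\bibitem[Bow12]{Bow12} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[Bow14]{Bow14} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem[Cap09]{Cap09} P.-E. Caprace, \emph{Buildings with isolated subspaces and relatively hyperbolic Coxeter groups}, Innov. Incidence Geom. \textbf{10} (2009); erratum, \textbf{14} (2015).

\bibitem[Dav08]{Dav08} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

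\bibitem[GM87]{GM87} F. W. Gehring and G. J. Martin, \emph{Discrete quasiconformal groups. I}, Proc. London Math. Soc. \textbf{55} (1987), 331--358.

\bibitem[Gen17]{Gen17} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, thesis, arXiv:1712.01618.

\bibitem[Ger12]{Ger12} V. Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem[GP15]{GP15} V. Gerasimov and L. Potyagailo, \emph{Non-finitely generated relatively hyperbolic groups and Floyd quasiconvexity}, Groups Geom. Dyn. \textbf{9} (2015); arXiv:1008.3470.

\bibitem[Gre90]{Gre90} E. R. Green, \emph{Graph products of groups}, thesis, University of Leeds, 1990.

\bibitem[Hos26]{Hos26} T. Hoshino, \emph{Relative bi-exactness and structural results for graph-wreath product von Neumann algebras}, arXiv:2601.18185.

\bibitem[Kar03]{Kar03} A. Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra \textbf{31} (2003).

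\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[KEY26]{KEY26} S. Kunnawalkam Elayavalli and Z. Yang, \emph{Relative biexactness and mixing in von Neumann algebras}, arXiv:2606.11571.

\bibitem[Oya24a]{Oya24a} K. Oyakawa, \emph{Infinite graph product of groups I: Geometry of the extension graph}, arXiv:2409.09527.

\bibitem[Oya24b]{Oya24b} K. Oyakawa, \emph{Infinite graph product of groups II: Analytic properties}, arXiv:2412.18313.

\bibitem[Sun19]{Sun19} B. Sun, \emph{A dynamical characterization of acylindrically hyperbolic groups}, Algebr. Geom. Topol. \textbf{19} (2019), 1711--1745.

\bibitem[Tuk94]{Tuk94} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994), 157--187.

\bibitem[Tuk98]{Tuk98} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. \textbf{501} (1998), 71--98.

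\end{thebibliography}

\end{document}
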